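# The Hopkins–Singer quadratic functor from differential characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a family of $(4k-i)$-manifolds, $i\le 2$, Hopkins and Singer attach a functor from differential integral Wu structures to differential $i$-cocycles on the base, refining $\frac18\int(\lambda^2-L)$. Their proof uses differential function spectra and Anderson duality. We give a short proof using differential characters and transversality. The main observation is that the statement about functors follows formally from the statement about isomorphism classes.

## 1. Introduction

**Previous work.** The main theorem of Hopkins and Singer [HS, Theorem 2.17] divides $\int(\lambda^2-L)$ by $8$ in differential cohomology. It generalizes Witten's construction of the fivebrane line bundle [Wi]. The only complete proof I know is the original one. That proof:

- develops differential function spaces, differential function spectra and differential Thom spectra (§4);
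- compares them with differential cocycles (Appendix D);
- maps the homotopy orbits of a Thom spectrum to the Anderson dual of the sphere (§5.1).

The authors explain that they had intended to work with differential characters, but found them "not robust enough".

Later work has made parts of the subject more concrete. Monnier [Mo] constructed related field theories from a cochain model of a generalized cohomology theory. Yamashita and Yonekura [YY] described differential Anderson duals by characters on manifolds, with push-forwards along submersions. The preprint [WSD] gives index formulas for the numerical quadratic refinement on spin$^c$ manifolds.

**What is new.** We show that characters do suffice. The proof has three steps.

1. Gluing, together with the divisibility of $\mathbb Q/\mathbb Z$, gives an invariant of closed $(4k-1)$-manifolds (§3).
2. One lemma integrates this invariant along any $\check H$-oriented map, submersive or not. Its uniqueness clause gives normalization, base change and transitivity on isomorphism classes (§§4–5).
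3. Applying these identities over $S^1\times S$ and $T^2\times S$ produces the functor and all the natural isomorphisms (§6).

Step 3 removes the need for spaces of differential functions. No spectra, simplicial function complexes or homotopy orbits appear. From [HS] we use only the definitions needed to state the theorem. We also obtain the quadratic property [HS, Corollary 2.18] in §7.

The theorem asks for no coherence among its natural isomorphisms beyond (ii) below, and we claim none. The further results of [HS], such as the preferred choice of $\kappa$ by Gauss sums, are not part of the theorem and are not reproved.

**Borrowed ideas.** Defining holonomy by bounding manifolds follows [Wi]. Characters on manifolds follow [CS, YY], and bordism of proper maps follows Quillen [Q]. The twisted lattice of Lemma 1 and the connectivity argument of §7 adapt ideas in [HS, §5.1], and mapping tori are mentioned in [HS, §2.6]. The sign attached to a nonbounding circle is familiar from Dai and Freed [DF].

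**Classical inputs.** Besides transversality and Poincaré duality, we use the following.

- On a closed oriented $4k$-manifold, $y^2=v_{2k}\,y$ for all $y\in H^{2k}(-;\mathbb Z/2)$, and the signature equals the $L$-genus [MS].
- If $c\cdot y\equiv y\cdot y \pmod 2$ for all $y$ in a unimodular lattice, then $c\cdot c$ is congruent to the signature mod $8$ (van der Blij; see [MH, II.5]).
- Bordism with a given normal structure is a homology theory that vanishes in negative degrees [St]. One has $\Omega^{SO}_n(X)=H_n(X)$ for $n\le2$. One also has $\Omega_1^{fr}(X)=H_1(X)\oplus H_0(X;\mathbb Z/2)$, where the second component counts circles with the nonbounding framing.

## 2. The statement

We take $k\geq1$. For $k=0$ the function $\lambda$ is odd, and $\kappa=\int(\lambda^2-1)/8$. The manifolds $E,B,S$ may have corners. A *framing* of a vector bundle is a homotopy class of stable trivializations.

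### Differential cocycles

Cochains are smooth singular cochains, and $\Lambda$ is $\mathbb Z$ (the default) or $\mathbb Q$. The groupoid $\check{\mathcal H}^n(X;\Lambda)$ has objects
$$x=(c,h,\omega)\in Z^n(X;\Lambda)\times C^{n-1}(X;\mathbb R)\times\Omega^n(X),\qquad \delta h=\omega-c .$$
A morphism $x\to x+dt$ is a pair $t=(b,a)\in C^{n-1}(X;\Lambda)\times C^{n-2}(X;\mathbb R)$ modulo coboundaries, where $dt=(\delta b,-b-\delta a,0)$. Every object has automorphism group $H^{n-2}(X;\mathbb R/\Lambda)$.

The isomorphism classes form the group $\check H^n(X;\Lambda)$ of differential characters [CS]. The character of $x$ has curvature $\omega_x=\omega$, and takes the value $h(Z)\in\mathbb R/\Lambda$ on an $(n-1)$-cycle $Z$. We use three standard facts.

- The flat characters form $H^{n-1}(X;\mathbb R/\Lambda)$. Every closed form with periods in $\Lambda$ is a curvature.
- If $[c]=0$, then $x\cong\iota(\eta):=(0,\eta,d\eta)$ for some form $\eta$. Moreover $\iota(\eta)\cdot y\cong\iota(\eta\wedge\omega_y)$.
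- On flat classes and on automorphisms, right multiplication by $y$ is cup product with the characteristic class of $y$. The same holds on the left if $y$ has even degree.

### Families

An *$\check H$-orientation* of $p:E\to S$, with $E$ compact, consists of:

- an embedding $E\subset S\times\mathbb R^N$ over $S$;
- a tubular neighbourhood, that is, a vector bundle $\pi:W\to E$ identified with an open neighbourhood of $E$;
- a compactly supported differential Thom cocycle $U$ on $W$, whose curvature we call $u$.

One defines $\int_{E/S}x=\int_{\mathbb R^N}\pi^*x\cdot U$, and likewise for forms. For a smooth map $Z\to S$, the space $Z\times_SW$ is open in $Z\times\mathbb R^N$. On characters the definition therefore reads
$$\Big(\int_{E/S}x\Big)(Z)=(\pi^*x\cdot U)(Z\times_SW).\tag{1}$$

Let $\xi$ be the universal stable bundle on $BSO$. Fix cocycles $v\in Z^{2k}(BSO;\mathbb Z/2)$ and $\ell\in Z^{4k}(BSO;\mathbb Q)$ whose classes, applied to the normal bundle of a manifold, give its Wu class $v_{2k}$ and its class $L_k$.

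A *family* $E/S$ is an $\check H$-oriented map, together with a map $g:E\to BSO$, a stable oriented isomorphism $W\cong g^*\xi$, and a rational differential cocycle $\check L$ with first component $g^*\ell$. Put $\nu=g^*v$. The groupoid $\check{\mathcal H}^{2k}_\nu(E)$ of *Wu structures* has as objects the differential cocycles $\lambda=(c,h,\omega)$ with $c\equiv\nu \pmod 2$. Its morphisms are the $t:\lambda\to\lambda+2\,dt$.

Thus $\nu$ and $\check L$ are tied to the universal cocycles, as in [HS, §5.1]. Arbitrary representatives reduce to this case. If $\nu\equiv g^*v+\delta b$ with $b$ integral, translate Wu structures by $-d(b,0)$, and adjust $\check L$ in the same way. These choices are then inherited in the following two operations.

*Base change.* Let $f:S'\to S$ be transverse to $p$, with compact pull-back $\tilde f:E'\to E$. The induced orientation has tubular neighbourhood $W'=S'\times_SW=\tilde f^*W$, and $U,g,\check L$ are pulled back. The equality of the two descriptions of $W'$ is part of what "induced" means: without it, even integration of forms need not commute with base change. We allow projections $f$ as well as closed embeddings.

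*Composition.* Let $E/B$ be a family, with $W\subset B\times\mathbb R^N$. Let $B/S$ be $\check H$-oriented, with a compatible framing of its normal bundle. After stabilizing, its tubular neighbourhood is $B\times\mathbb R^m\subset S\times\mathbb R^{N'}$, with some Thom cocycle $U'$. The composite family $E/S$ has tubular neighbourhood
$$W''=W\times\mathbb R^m\subset B\times\mathbb R^m\times\mathbb R^N\subset S\times\mathbb R^{N'+N},$$
Thom cocycle $U\cdot U'$, and the same $g$ and $\check L$. When moving $\mathbb R^m$ past $\mathbb R^N$, here and below, we reflect one coordinate of $\mathbb R^N$ if $mN$ is odd. This is the usual sign in Fubini's theorem.

### Graded line bundles

In degree $2$, the construction in [HS, §5.1] produces *graded* line bundles with connection. These are pairs $(y,\varepsilon)$ with $y\in\check{\mathcal H}^2(B)$ and $\varepsilon\in H^0(B;\mathbb Z/2)$. Transitivity is proved there for the integral of graded bundles, although the notation of the printed theorem suppresses the grading. We write that integral out.

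For a closed framed $1$-manifold $C\to B$, put
$$\hat\varepsilon(C)=\tfrac12\,\#\{\text{nonbounding circles of }C\text{ on which }\varepsilon\text{ is odd}\}\in\mathbb R/\mathbb Z .$$
Call a framing of a closed manifold of dimension $\le1$ *standard* if it has no nonbounding circles. Each orientation has exactly one standard framing.

If $B/S$ is framed of relative dimension $2-i$, the graded integral is
$$\int_{B/S}(y,\varepsilon)=\int_{B/S}y+\operatorname{sgn}(\varepsilon),\qquad \operatorname{sgn}(\varepsilon)(Z)=\hat\varepsilon(Z\times_SB).\tag{2}$$
Here $Z\to S$ is a closed, standardly framed $(i-1)$-manifold transverse to $B$. We shall see that $\operatorname{sgn}(\varepsilon)$ is a well-defined flat character, and we fix a cocycle representing it. For integrands of degree $\le1$ there is no grading and no extra term.

Section 8 shows that the theorem would be false if either this grading or the link between $\nu$ and $g$ were dropped.

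**Theorem (Hopkins–Singer).** *For all families $E/S$ of relative dimension $4k-i$ with $i\le2$, there are functors*
$$\kappa_{E/S}:\check{\mathcal H}^{2k}_\nu(E)\to\check{\mathcal H}^i(S),$$
*carrying a grading $\varepsilon(\lambda)$ when $i=2$, with the following natural isomorphisms.*

**(i) Normalization.** *Modulo torsion, that is, in $\check{\mathcal H}^i(S;\mathbb Q)$,*
$$\kappa(\lambda)\cong\frac18\int_{E/S}(\lambda\cdot\lambda-\check L).$$

**(ii) Symmetry.** *There is $\tau(\lambda):\kappa(-\lambda)\to\kappa(\lambda)$ with $\tau(\lambda)\tau(-\lambda)=\mathrm{id}$.*

**(iii) Base change.** $f^*\kappa_{E/S}(\lambda)\cong\kappa_{E'/S'}(\tilde f^*\lambda)$.

**(iv) Transitivity.** *If $B/S$ is framed and both functors are defined, then*
$$\kappa_{E/S}(\lambda)\cong\int_{B/S}\kappa_{E/B}(\lambda).$$

## 3. An invariant of $(4k-1)$-manifolds

**Lemma 1.** *Let $X$ be a closed oriented $4k$-manifold and $\mathbb Z'$ a local system of infinite cyclic groups on $X$. If $c\in H^{2k}(X;\mathbb Z')$ reduces to $v_{2k}(X)$ mod $2$, then $\langle c^2-L_k(X),[X]\rangle\in8\mathbb Z$.*

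*Proof.* By Poincaré duality, $H^{2k}(X;\mathbb Z')/\text{torsion}$ is a unimodular lattice. By Wu's formula, $c$ is characteristic in it. So $c^2[X]$ is congruent mod $8$ to the signature $\sigma'$ of this lattice.

Let $\tilde X$ be the double cover defined by $\mathbb Z'$. Splitting its real cohomology into eigenspaces gives $\sigma(\tilde X)=\sigma(X)+\sigma'$. The signature theorem now gives $\sigma'=2L_k[X]-L_k[X]=L_k[X]$. ∎

A *Wu manifold* is a compact manifold $M$, possibly with boundary, equipped with a continuous map $g:M\to BSO$, a framing of $TM\oplus g^*\xi$, and cocycles $\check L$ and $\lambda$ as in §2. The framing orients $M$. On $M$, and on the total space of a family with Wu structure, put
$$K=\tfrac18(\lambda\cdot\lambda-\check L).$$
This rational differential cocycle is unchanged by $\lambda\mapsto-\lambda$.

**Proposition 2.** *There is an $\mathbb R/\mathbb Z$-valued invariant $\phi$ of closed Wu $(4k-1)$-manifolds, additive under disjoint union, such that:*

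- (a) *$\phi(\partial X)=\int_X\omega_K$ for every Wu $4k$-manifold $X$;*
- (b) *$\phi(M)\equiv K(M)\pmod{\mathbb Q}$;*
- (c) *$\phi$ is unchanged if $\lambda$ is replaced by $-\lambda$ or by an isomorphic Wu structure.*

*Proof.* Call two connected closed Wu $(4k-1)$-manifolds equivalent if some diffeomorphism between them preserves $g$, the framing and $\check L$, and preserves $\lambda$ up to sign. Let $A$ be the free abelian group on the equivalence classes. A disconnected manifold represents the sum of its components. The elements $[\partial X_1]-[\partial X_2]$ form a subgroup $A_0$, on which we set
$$\phi([\partial X_1]-[\partial X_2])=\int_{X_1}\omega_K-\int_{X_2}\omega_K \pmod{\mathbb Z}.\tag{3}$$

To see that this is well defined, it suffices to show that the right side is an integer when $[\partial X_1]=[\partial X_2]$. In that case we can match the boundary components by equivalences and form the closed manifold $X=X_1\cup(-X_2)$. The maps $g$ and the framings glue, so $g^*\xi$ is a stable normal bundle of $X$. The signs in the matching define a local system $\mathbb Z'$.

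Compute the cohomology of $X$ using simplices contained in $X_1$ or in $X_2$. The first components of the two Wu structures glue to a class $c\in H^{2k}(X;\mathbb Z')$ lifting $v_{2k}(X)$. The cocycles $K$ agree along the seam. Evaluating their defining equation on a fundamental cycle shows that the right side of (3) is $\frac18\langle c^2-L_k(X),[X]\rangle$. By Lemma 1 this is an integer.

Since $\mathbb Q/\mathbb Z$ is divisible, we may split $\mathbb R/\mathbb Z\cong\mathbb R/\mathbb Q\oplus\mathbb Q/\mathbb Z$. The first component of (3) is the restriction of the homomorphism $M\mapsto K(M)$ on $A$. The second component extends to $A$ by divisibility. This gives $\phi$ satisfying (a), (b) and invariance under $\lambda\mapsto-\lambda$.

Finally, let $\lambda'=\lambda+2\,dt$ on $M$. Extend the cochain $t$ by zero from $\{1\}\times M$ to $[0,1]\times M$. Then $\lambda+2\,dt$ is a Wu structure on the cylinder joining $\lambda$ to $\lambda'$. Its form $\omega_K$ is pulled back from $M$, so it vanishes. Now apply (a). ∎

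Fix one such $\phi$ for the rest of the paper.

## 4. Integrating characters

Let $V$ be an oriented vector bundle on $X$. A *$V$-manifold* is a compact manifold $M$ with a smooth map $e:M\to X$ and a framing of $TM\oplus e^*V$.

A *$V$-character of degree $n$* consists of a closed $n$-form $\omega$ on $X$ and an additive $\mathbb R/\Lambda$-valued invariant $\chi$ of closed $V$-manifolds of dimension $n-1$. We require that
$$\chi(\partial Y)=\int_Y\omega$$
for all $V$-manifolds $Y$ of dimension $n$.

Adding a trivial summand to $V$ changes nothing. For trivial $V$ we speak of *framed characters*. Every ordinary differential character gives a $V$-character.

Now let $E/S$ be $\check H$-oriented, with $W$ of rank $r$. A *probe* is a framed manifold $P$, possibly noncompact or with boundary, with a proper smooth map to $W$. We regard this map as a map $e:P\to E$ together with a section $s$ of $e^*W$. There are two basic examples:

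- $M\times_EW$, for a $W$-manifold $M$;
- $Z\times_SW$, for a compact framed manifold $Z\to S$.

**Lemma 3.** *Let $(\chi,\omega)$ be a $W$-character of degree $n$ on $E$. There is a unique additive invariant $\chi^W$ of boundaryless probes of dimension $n+r-1$ such that*
$$\text{(a)}\quad\chi^W(M\times_EW)=\chi(M),\qquad\qquad\text{(b)}\quad\chi^W(\partial Q)=\int_Q\pi^*\omega\wedge u .$$
*If $\omega=0$ and $s$ is transverse to zero, then $\chi^W(P)=\chi(s^{-1}(0))$.*

*Proof.* First we show that every boundaryless probe $P$ is bordant to one of the form $M\times_EW$. After a compactly supported homotopy, $s$ is transverse to zero. Then $M=s^{-1}(0)$ is a closed $W$-manifold, since $TM\oplus e^*W\cong TP|_M$. Put
$$Q=\{(t,x,w):\ t\in[0,1],\ x\in P,\ w\in W_{e(x)},\ tw=s(x)\}.$$
The equation is transverse on every slice $t=\text{const}$. Hence $TQ\oplus e^*W\cong\mathbb R\oplus TP\oplus e^*W$, which frames $Q$. The map $w:Q\to W$ is proper because $|s(x)|\le|w|$.

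The ends of $Q$ are $P$ at $t=1$ and $M\times_EW$ at $t=0$. The latter carries the framing coming from $M$, because $w$ vanishes transversally along $[0,1]\times M$.

Next, let $R$ be any probe with $\partial R=M\times_EW$. We claim that
$$\int_R\pi^*\omega\wedge u=\chi(M)\quad\text{in }\mathbb R/\Lambda.\tag{4}$$
Make the section transverse to zero by a homotopy with compact support in the interior of $R$. By Stokes' theorem this does not change the integral. The zero set is a $W$-manifold $Y$ with $\partial Y=M$, and the compactly supported form $u$ on $R$ is Poincaré dual to $(Y,\partial Y)$. The $n$-form $\pi^*\omega$ vanishes on $\partial R$, where it is pulled back from $M^{n-1}$. So the integral equals $\int_Y\omega=\chi(M)$.

Now choose any bordism $Q$ from some $M\times_EW$ to $P$. Conditions (a) and (b) force the definition
$$\chi^W(P)=\chi(M)+\int_Q\pi^*\omega\wedge u .$$
Gluing two choices of $Q$ along $P$ and applying (4) shows that this is well defined. Gluing $Q$ to a null-bordism of $P$ proves (b) in the same way. Before gluing, we reparametrize collars so that the maps are constant across the seam; this changes no integral. The remaining assertions are immediate from the formula. ∎

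Define a framed character $p_!\chi$ on $S$ by
$$(p_!\chi)(Z)=\chi^W(Z\times_SW).$$
By (b), its curvature is $\int_{E/S}\omega$. The operation $p_!$ is additive and commutes with reduction mod $\mathbb Q$.

**Proposition 4.**

- (a) *For an ordinary character $x$, one has $p_!x=\int_{E/S}x$.*
- (b) *The operation $p_!$ commutes with base change.*
- (c) *For a composite $E\xrightarrow{p}B\xrightarrow{p'}S$ with $p'$ framed, one has $(p'p)_!=p'_!\,p_!$.*

*Proof.* Each part follows from the uniqueness in Lemma 3.

(a) The invariant $P\mapsto(\pi^*x\cdot U)(P)$ satisfies 3(b). On $M^{n-1}$ the characteristic class of $x$ vanishes, so there $x\cong\iota(\eta)$. The value on $M\times_EW$ is therefore
$$\int_{M\times_EW}\pi^*\eta\wedge u=\int_M\eta=x(M).$$
So this invariant is $x^W$. Now use (1).

(b) A probe over $W'$ is also a probe over $W$, and $M\times_{E'}W'=M\times_EW$. So $\chi^W$ restricts to $(\tilde f^*\chi)^{W'}$. Evaluate on $Z\times_{S'}W'=Z\times_SW$.

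(c) The Thom form $u'$ of $B/S$ has integral $1$ along $\mathbb R^m$. So $P\mapsto\chi^{W''}(P\times\mathbb R^m)$ satisfies 3(a) and 3(b), which gives
$$\chi^{W''}(P\times\mathbb R^m)=\chi^W(P).\tag{5}$$
If $P'$ is a probe over $B\times\mathbb R^m$, then $P'\times_BW\subset P'\times\mathbb R^N$ is a probe over $W''$. Consider the invariant
$$P'\mapsto\chi^{W''}(P'\times_BW).$$
By Fubini's theorem it satisfies 3(b) for the form $\int_{E/B}\omega$. By (5) it satisfies 3(a) for the character $p_!\chi$. Hence it equals $(p_!\chi)^{B\times\mathbb R^m}$. Evaluate on $P'=Z\times_S(B\times\mathbb R^m)$, for which $P'\times_BW=Z\times_SW''$. ∎

**Lemma 5.** *An $\mathbb R/\mathbb Z$-valued framed character $(\chi,\omega)$ of degree $i\le2$ on $S$ can be written uniquely as $y+\hat\varepsilon$. Here $y\in\check H^i(S)$ and $\varepsilon\in H^0(S;\mathbb Z/2)$, and the flat term $\hat\varepsilon$ is present only when $i=2$.*

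*Proof.* Every compact oriented manifold $Y$ of dimension $\le2$ has a framing that is standard on its boundary. For a surface, cap off the boundary with discs and embed the result in $\mathbb R^3$. Thus, using standard framings, $\chi(\partial Y)=\int_Y\omega$ holds for all oriented $i$-manifolds $Y\to S$.

Since $\Omega_i^{SO}(S)=H_i(S)$, the form $\omega$ has integral periods. It is therefore the curvature of some ordinary character $y_0$. On standardly framed manifolds, $\chi-y_0$ is a homomorphism $\Omega^{SO}_{i-1}(S)=H_{i-1}(S)\to\mathbb R/\mathbb Z$, that is, a flat character. Adding it to $y_0$ gives the unique $y$ with curvature $\omega$ that agrees with $\chi$ on standard framings.

For $i\le1$ all framings are standard. For $i=2$, the difference $\chi-y$ is a homomorphism on $\Omega_1^{fr}(S)=H_1(S)\oplus H_0(S;\mathbb Z/2)$ that vanishes on the first summand. So it is $\hat\varepsilon$ for a unique $\varepsilon$. ∎

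## 5. The theorem on isomorphism classes

Let $\lambda$ be a Wu structure on a family $E/S$. Every $W$-manifold over $E$ becomes a Wu manifold by pull-back. By Proposition 2, $\phi$ therefore defines a $W$-character $\phi_\lambda$ of degree $4k$ with curvature $\omega_K$. It depends only on the isomorphism class of $\lambda$.

Using Lemma 5, define the class $\kappa(\lambda)\in\check H^i(S)$ and its grading $\varepsilon(\lambda)$ by
$$p_!\phi_\lambda=\kappa(\lambda)+\hat\varepsilon(\lambda).$$
The four properties hold as equalities of classes.

**(i)** Modulo $\mathbb Q$ we have $\phi_\lambda=K$ and $\hat\varepsilon=0$. By Proposition 4(a), $\kappa(\lambda)$ and $\int_{E/S}K$ have the same curvature and the same values mod $\mathbb Q$ on points or loops. So they are equal in $\check H^i(S;\mathbb Q)$.

**(ii)** We have $\phi_{-\lambda}=\phi_\lambda$.

**(iii)** We have $\phi_{\tilde f^*\lambda}=\tilde f^*\phi_\lambda$. Apply Proposition 4(b).

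**(iv)** The families $E/B$ and $E/S$ have the same $\phi_\lambda$. By Proposition 4(c) and (a),
$$(p'p)_!\phi_\lambda=p'_!\big(\kappa_{E/B}(\lambda)+\hat\varepsilon\big)=\int_{B/S}\kappa_{E/B}(\lambda)+p'_!\hat\varepsilon ,$$
with the ordinary integral on the right. The last term is a flat framed character. By the last assertion of Lemma 3, its value on a transverse $Z$ is $\hat\varepsilon(Z\times_SB)$. Its ordinary part under Lemma 5 is thus $\operatorname{sgn}(\varepsilon)$. This shows that (2) is well defined, and proves (iv).

The arguments for (ii) and (iii) also show that the gradings correspond.

## 6. From isomorphism classes to functors

In each of our groupoids, all automorphism groups are identified with one abelian group, compatibly with conjugation by isomorphisms. For Wu structures this group is $H^{2k-2}(E;\mathbb R/\mathbb Z)$, since $2\,dt=0$ implies $dt=0$. For such groupoids we have an elementary principle.

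> **(G)** A functor determines a map on isomorphism classes and, for each class, a homomorphism of automorphism groups. These data may be prescribed arbitrarily. Two functors with the same data are naturally isomorphic.

Indeed, a groupoid is equivalent to its full subcategory on one object from each class, and for that subcategory the assertions are clear.

### Mapping tori

Let $\theta$ generate $H^1(S^1;\mathbb Z)$. For an automorphism $\alpha\in H^{n-2}(X;\mathbb R/\Lambda)$ of a differential cocycle $x$, define
$$x_\alpha=\mathrm{pr}^*x+\theta\times\alpha\in\check H^n(S^1\times X;\Lambda).$$
For a Wu structure, define the class of Wu structures $\lambda_\alpha=\mathrm{pr}^*\lambda+2z$, where $z$ is any differential cocycle representing $\theta\times\alpha$.

By the Künneth formula, $x_\alpha$ determines $\alpha$. So we can read off the effect of a functor $F$ on automorphisms whenever it satisfies
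$$F(x_\alpha)=F(x)_{F(\alpha)}.\tag{6}$$
On the left, $F$ is applied after multiplying all manifolds by $S^1$.

Identity (6) is preserved by composition. It is evident for pull-back, sum, negation, translation, rational scaling and change of coefficients. It is also evident for the functor forgetting the Wu condition, which sends $\alpha$ to $2\alpha$. There are two further cases to check.

- Integration acts on both flat classes and automorphisms by $\alpha\mapsto(\pi^*\alpha\cup[U])/[\mathbb R^N]$. This commutes with $\theta\times(-)$.
- The product of even-degree cocycles $x,y$ sends $(\alpha,\beta)$ to $\alpha\cup[y]+[x]\cup\beta$. Expanding $x_\alpha\cdot y_\beta$ gives (6), because $\theta^2=0$.

### The functor $\kappa$

The class $\kappa(\lambda_\alpha)-\mathrm{pr}^*\kappa(\lambda)$ on $S^1\times S$ is flat. By base change it vanishes on $\{1\}\times S$. It therefore equals $\theta\times\rho_\lambda(\alpha)$ for a unique
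$$\rho_\lambda(\alpha)\in H^{i-2}(S;\mathbb R/\mathbb Z).$$

We check that $\rho_\lambda$ is a homomorphism. Only $i=2$ matters. On the family $T^2\times E\to T^2\times S$, let $z$ represent $\theta_1\times\alpha+\theta_2\times\beta$. Then $\kappa(\mathrm{pr}^*\lambda+2z)-\mathrm{pr}^*\kappa(\lambda)$ is flat. By base change, its values on the two coordinate circles and on the diagonal of $T^2$ are
$$\rho_\lambda(\alpha),\qquad\rho_\lambda(\beta),\qquad\rho_\lambda(\alpha+\beta).$$
The diagonal is homologous to the sum of the coordinate circles, so $\rho_\lambda$ is additive.

By (G), there is a functor $\kappa_{E/S}$ inducing the map of §5 on classes and $\rho_\lambda$ on automorphisms. It satisfies (6) by construction.

The term $\operatorname{sgn}(\varepsilon(\lambda))$ in (2) is a functor sending all morphisms to identities. It also satisfies (6). Indeed, gradings are locally constant, so $\varepsilon(\lambda_\alpha)=\mathrm{pr}^*\varepsilon(\lambda)$.

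### The natural isomorphisms

In each of (i)–(iv), both sides are now functors satisfying (6). By §5 they agree on isomorphism classes. By §5 applied over $S^1\times S$, they agree on every $\lambda_\alpha$, and hence on automorphisms. By (G) they are naturally isomorphic.

It remains to arrange the identity in (ii). Let $\tau_0(\lambda):\kappa(-\lambda)\to\kappa(\lambda)$ be any natural isomorphism, and put
$$a(\lambda)=\tau_0(\lambda)\tau_0(-\lambda)\in H^{i-2}(S;\mathbb R/\mathbb Z).$$
By naturality, $a(\lambda)$ depends only on the class of $\lambda$. Also $a(-\lambda)=a(\lambda)$, because these automorphisms are conjugate.

The group $H^{i-2}(S;\mathbb R/\mathbb Z)$ is divisible, since $i\le2$. Choose a half of each of its elements, and set
$$\tau(\lambda)=\tau_0(\lambda)-\tfrac12a(\lambda).$$
Then $\tau$ is natural and $\tau(\lambda)\tau(-\lambda)=\mathrm{id}$. This completes the proof of the theorem. ∎

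## 7. The quadratic property

Fix $\lambda$ and put $q(x)=\kappa(\lambda-2x)$. Symmetry, base change and transitivity for $q$ follow from the theorem by substitution. The remaining part of [HS, Corollary 2.18] is the following.

**Corollary.** *There is a natural isomorphism*
$$q(x+y)-q(x)-q(y)+q(0)\cong\int_{E/S}x\cdot y .$$

*Proof.* By Proposition 4(a) and the argument of §6, it suffices to show that
$$D(x,y)=\phi_{\lambda-2x-2y}-\phi_{\lambda-2x}-\phi_{\lambda-2y}+\phi_\lambda-x\cdot y$$
vanishes on every closed Wu manifold $M^{4k-1}$.

The curvature of $D$ is zero, so $D$ is a bordism invariant. It vanishes if $x$ or $y$ is trivial. Using $x+\iota(t\eta)$ on a cylinder, and likewise for $y$, we see that $D$ depends only on the characteristic classes of $x$ and $y$.

These classes vanish on the $(2k-1)$-skeleton of $M$. Let $J$ be an open manifold homotopy equivalent to the quotient of $M$ by that skeleton. We may then assume that $x=f^*x_0$ and $y=f^*y_0$ for a smooth map $f:M\to J$.

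Let $V$ be the normal bundle of $M$, and let $h_*(X)$ be the bordism of $V$-manifolds over $M\times X$. Then $D(\mathrm{pr}_1^*x_0,\mathrm{pr}_2^*y_0)$ is a homomorphism
$$h_{4k-1}(J\times J)\to\mathbb R/\mathbb Z$$
that vanishes on the images of the two axes. These images generate, because up to homotopy $J\times J$ is obtained from $J\vee J$ by attaching cells of dimension $\ge4k$. So the homomorphism is zero. Evaluate it on $(\mathrm{id},f,f):M\to M\times J\times J$. ∎

## 8. The conventions are necessary

This section is not used in the proof. Take $k=1$, and let $\kappa$ be *any* construction satisfying (i) and (iii).

Let $B=S^1$ have the nonbounding framing, and consider
$$E=S^2\times S^1\to B\to\mathrm{pt}.$$
Take $g$ constant, and take $\check L$ and $\lambda_0$ pulled back from a point. Let $x$ be pulled back from a differential $2$-cocycle on $S^2$ with $\int_{S^2}\omega_x=1$.

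The family $E/B$ extends as a product over $D^2$, and so do $\lambda_0$ and $\lambda_0+2x$. By (i), both resulting bundles on $D^2$ are flat. By (iii), the ordinary integrals of $\kappa_{E/B}(\lambda_0)$ and $\kappa_{E/B}(\lambda_0+2x)$ over $B$ are therefore zero.

On the other hand, $E/\mathrm{pt}$ is the fibre over $1$ of a family $S^2\times D^2\to[0,1]$ whose fibre over $0$ is empty. The framing of $B$ does not extend over $D^2$. So $g$ extends through the nontrivial map $D^2/\partial D^2\to BSO$, on which $v_2=w_2$ is nonzero. Hence $\lambda_0$ extends to a Wu structure $\lambda$, pulled back from $D^2$, with $\int_{D^2}\omega_\lambda$ odd. By (i) and (iii),
$$\kappa_{E/\mathrm{pt}}(\lambda_0+2x)-\kappa_{E/\mathrm{pt}}(\lambda_0)=\frac18\int_{S^2\times D^2}\big((\omega_\lambda+2\omega_x)^2-\omega_\lambda^2\big)=\frac12\pmod{\mathbb Z}.$$
Thus (iv) cannot hold if the sign term in (2) is omitted.

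Suppose now that $\kappa$ depended on a bare cocycle $\nu$, with no identification with $g^*v$. We could then also take $\nu$ and $\lambda$ on $S^2\times D^2$ pulled back from a point. The same difference would equal $0$, so (i) and (iii) would already contradict each other.
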